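# Slow volume growth of Reeb flows on spherizations by finite-dimensional Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder, Labrousse and Schlenk proved that every Reeb flow on the spherization of a slow closed manifold $M$ has slow volume growth at least $\gamma(M)-1$. We give a short proof of this theorem, in its strong fibrewise form, without Floer homology. Reeb chords are counted by applying the ordinary Morse inequalities to one explicit function of finitely many variables.

## 1. The theorem

Let $M$ be a closed connected manifold of dimension $d\ge1$, and let $q\in M$. Homology has integer coefficients, and $\dim A$ is the minimal number of generators of an abelian group $A$. For finitely generated $A$, this number does not increase on passing to subgroups or quotients, and $\dim A^j=j\dim A$.

Let $\Omega_0M$ be the space of contractible loops based at $q$. Fix a finite generating set of $\pi_1(M)$ and put
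$$
\beta(m)=\#\{g\in\pi_1(M)\text{ of word length}\le m\},\qquad b(m)=\sum_{k=0}^m\dim H_k(\Omega_0M),
$$
$$
\gamma(M)=\limsup_{m\to\infty}\frac{\log\beta(m)}{\log m}+\limsup_{m\to\infty}\frac{\log b(m)}{\log m}.
$$
The manifold is *slow* if $\gamma(M)<\infty$. It is of *finite type* if its universal cover $\widetilde M$ is homotopy equivalent to a finite simplicial complex.

A Reeb flow on the spherization $S^*M$ is the Reeb flow $\varphi^s$ of the Liouville form $\lambda$ on a fibrewise starshaped hypersurface $\Sigma\subset T^*M$. Write $\Sigma_q=\Sigma\cap T_q^*M$. For a compact submanifold $\sigma\subset\Sigma$, set
$$
\operatorname{slowvol}(\sigma;\varphi)=\limsup_{j\to\infty}\frac{\log\operatorname{Vol}(\varphi^j\sigma)}{\log j},
$$
and let $\operatorname{slowvol}(\varphi)$ be the supremum over all $\sigma$.

**Theorem 1** ([FLS]). *Let $M$ be slow or, more generally, of finite type. For every Reeb flow on $S^*M$ and every $q\in M$,*
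$$
\operatorname{slowvol}(\varphi)\ \ge\ \operatorname{slowvol}(\Sigma_q;\varphi)\ \ge\ \gamma(M)-1 .
$$

### Previous proofs

For geodesic flows, bounds of this kind follow from Morse theory for the energy functional [G1, Pat, PP]. That argument needs the fibres of $\Sigma$ to be convex.

For general $\Sigma$, the proof in [FLS] rests on the chord estimate of Macarini and Schlenk [MS]. This uses filtered Lagrangian Floer homology, continuation maps between three Hamiltonians, and the Abbondandolo–Schwarz isomorphism [AS]. It is remarked in [MS] that wrapped Floer homology shortens the argument. Dahinden [Da] gave another proof, which also covers positive contactomorphisms, using Rabinowitz–Floer homology. I know of no earlier proof that avoids Floer theory.

### What is new

The contribution is the elementary proof of the chord estimate in Section 2. The construction, invariance and computation of Floer homology are all replaced by the two inclusions of sets in (10). No holomorphic curves, Maslov indices or orientations of moduli spaces occur. The count is made directly over $\mathbb Z$, so the reduction to field coefficients in [FLS], via the McGibbon–Wilkerson theorem, is not needed either.

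The function we use is a broken-orbit action, an idea due to Chaperon [Ch] and Laudenbach–Sikorav [LS]. Viterbo [Vi] and Kragh [Kr] identified Conley indices of such functions with Thom spaces over free loop spaces. Here no such identification is needed, because three elementary bounds on the function suffice.

Sections 3 and 4 follow classical lines. We include their proofs, in particular that of Gromov's theorem on short cycles, which [FLS] quotes.

### Results used

Besides basic algebraic and differential topology, we use three classical facts. None concerns symplectic or contact geometry.

**(A) Morse inequalities** ([Pal]; [Cg, Ch. I]). Let $f$ be a smooth function on a complete Riemannian manifold, with regular values $c_0<c_1$. Suppose the critical points in $f^{-1}[c_0,c_1]$ are nondegenerate, and $|df|$ is bounded away from zero on $f^{-1}[c_0,c_1]$ outside a compact set. Then $f^{-1}[c_0,c_1]$ contains at least $\dim H_j(\{f\le c_1\},\{f\le c_0\})$ critical points of index $j$.

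**(B) Serre's finiteness theorem** [Se]. For a simply connected space or a connected loop space, all homology groups are finitely generated if and only if all homotopy groups are.

**(C) Polynomial growth** [G2, Ba]. If $\limsup\log\beta(m)/\log m$ is finite, then it is a limit.

Facts (B) and (C) are also used in [FLS]. Here (B) serves only to show that slow manifolds are of finite type, and (C) only to add two upper limits.

## 2. Counting chords

In this section $M$ is any closed connected manifold. Let $\pi:T^*M\to M$ be the projection, and define
$$
e:(0,\infty)\times\Sigma_q\to M,\qquad e(s,u)=\pi\varphi^s(u).
$$
The number of Reeb chords from $\Sigma_q$ to $\Sigma_y$ of duration at most $T$ is
$$
N(y,T)=\#\{(s,u)\in e^{-1}(y): s\le T\}.
$$
Call $y$ *generic* if $y\ne q$ and $y$ is a regular value of $e$. Almost every $y$ is generic by Sard's theorem, and then $N(y,T)$ is finite.

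Let $\Omega_y$ be the space of continuous paths $[0,1]\to M$ from $q$ to $y$. Let $\Omega_y^L$ be the subspace of $L$-Lipschitz paths.

**Proposition 2.** *There is a constant $c>0$ such that, for all generic $y$ and all $L\ge1$,*
$$
N(y,2L/c)\ \ge\ \sum_k\dim\operatorname{im}\bigl(H_k(\Omega_y^L)\to H_k(\Omega_y)\bigr).
$$

Embed $M$ in a Euclidean space and use the induced metric to identify $T^*M$ with $TM$. Points of $TM$ are pairs of Euclidean vectors $z=(x,\xi)$, and $\lambda=\langle\xi,dx\rangle$. Let $P_x$ be the orthogonal projection onto $T_xM$.

Near $x$, the manifold is a graph of small slope over $T_xM$. By compactness there is $r_0>0$ such that, whenever $x',x''\in M$ are within distance $r_0$ of $x\in M$,
$$
|w|\le2|P_xw|\qquad\text{for }w=x''-x'\text{ and for all }w\in T_{x'}M. \tag{1}
$$
We take $r_0$ so small that points at Euclidean distance at most $r_0$ are closer in $M$ than the injectivity radius.

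### Step 1. A short piece of orbit

Let $H:TM\to[0,\infty)$ be positively homogeneous of degree one in $\xi$ and equal to $1$ on $\Sigma$. Extend $\varphi^s$ to the complement of the zero section so that it commutes with positive scalings of $\xi$. This flow preserves $H$ and $\lambda$, and $\lambda$ takes the value $H$ on its generator.

We let each $z$ flow for a time roughly equal to $H(z)$. To obtain a smooth map, take $\eta>0$, to be fixed later, and a smooth function $\theta$ on $[0,\infty)$ with
$$
\theta=0\text{ on }[0,\eta/2],\qquad 0<\theta'\le1\text{ on }(\eta/2,\infty),\qquad\theta'=1\text{ on }[\eta,\infty).
$$
Define
$$
t(z)=\theta(H(z)),\qquad\psi(z)=\varphi^{t(z)}(z)=:(x',\xi'),\qquad a(z)=\int_0^{H(z)}r\,\theta'(r)\,dr .
$$
These are smooth on all of $TM$, with $\psi=\mathrm{id}$ near the zero section. We have $\psi^*\lambda=\lambda+H\,dt$ and $H\,dt=da$, so
$$
da=\langle\xi',dx'\rangle-\langle\xi,dx\rangle. \tag{2}
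$$
Clearly $H-\eta\le t\le H$. Both $a=\int_0^H r\theta'$ and $tH-a=\int_0^H\theta$ are at least $\int_0^H\theta\theta'=t^2/2$. Hence
$$
t^2/2\ \le\ a\ \le\ tH-t^2/2. \tag{3}
$$

There is a constant $C\ge1$, **independent of $\eta$**, such that for $|\xi|\le1$ and $v\in T_xM$,
$$
\begin{gathered}
|\xi|/C\le H\le C|\xi|,\qquad|\xi'|\le C|\xi|,\qquad|x'-x|\le Ct,\\
|\langle\xi',x'-x\rangle-tH|\le Ct^2|\xi|,\\
|\partial_\xi\xi'(v)-v|\le C|\xi|\,|v|.
\end{gathered} \tag{4}
$$
To see this, write $\varphi^s(z)=(X(s,z),\Xi(s,z))$. The maps $X$ and $\Xi$ are homogeneous in $\xi$ of degrees $0$ and $1$. So for bounded $s$, the maps $X$, $\partial_\xi\Xi$ and their $s$-derivatives are $O(1)$, while $\Xi$ and its $s$-derivatives are $O(|\xi|)$. This gives the first line.

The second line is Taylor's formula for $g(s)=\langle\Xi,X-x\rangle$, which has $g(0)=0$, $g'(0)=H$ and $g''=O(|\xi|)$. The third follows from the chain rule:
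$$
\partial_\xi\xi'(v)=\partial_\xi\Xi(t,z)\,v+\theta'(H)\,\partial_\xi H(v)\,\partial_s\Xi(t,z)=v+O(t)|v|+O(|\xi|)|v| .
$$

### Step 2. The function

Fix the following constants, which depend only on $M$ and $\Sigma$:
$$
\varepsilon=\min\Bigl(\frac1{4C},\frac{r_0}{C^2}\Bigr),\qquad\delta=\frac{\varepsilon}{128\,C^3},\qquad c=\frac{\delta^2}{8C^2}.
$$
Given $L\ge1$ and a generic $y$, choose an integer $n$ with
$$
L/c<\sqrt n\le2L/c,
$$
and put $\eta=\varepsilon/(4C\sqrt n)$.

Consider chains $x=(x_0,\dots,x_n)$ of points of $M$ with $x_0=q$ and $x_n=y$. Define
$$
D(x)=\Bigl(\sum_{i=0}^{n-1}|x_{i+1}-x_i|^2\Bigr)^{1/2},\qquad Z=\{D<c\}\ \subset\ Y=\{D<\delta\}\ \subset\ M^{n-1}.
$$
Attach vectors $\xi_i\in T_{x_i}M$ for $0\le i<n$. Write $z_i=(x_i,\xi_i)$, $\psi(z_i)=(x_i',\xi_i')$ and $t_i=t(z_i)$. Put $\|\xi\|^2=\sum|\xi_i|^2$ and $\|t\|^2=\sum t_i^2$.

The bundle $\bigoplus_iT_{x_i}M$ is isometrically trivial over $\{D<r_0\}$. Indeed, project a basis of $T_qM$ successively to $T_{x_1}M,T_{x_2}M,\dots$. By (1) the results are bases, and we apply Gram–Schmidt. We may therefore identify $\{x\in Y,\ \|\xi\|<\varepsilon\}$ with $Y\times B$, where $B$ is the open $\varepsilon$-ball in $\mathbb R^{nd}$.

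Our function is
$$
\boxed{\,F(x,\xi)=\sum_{i=0}^{n-1}\Bigl(a(z_i)+\langle\xi_i',\,x_{i+1}-x_i'\rangle\Bigr).}
$$
We consider it only where $D\le\delta$ and $\|\xi\|\le\varepsilon$.

Write $x_{i+1}-x_i'=(x_{i+1}-x_i)-(x_i'-x_i)$. By (3), (4) and $C\varepsilon\le\frac14$, the $i$-th summand is at most $-t_i^2/4+C|\xi_i|\,|x_{i+1}-x_i|$. By Cauchy–Schwarz,
$$
F\le-\tfrac14\|t\|^2+C\varepsilon D. \tag{5}
$$
We obtain three bounds:
$$
F=0\ \text{ if }\xi=0,\qquad F<c/4\ \text{ if }x\in Z,\qquad F<-c\ \text{ if }\|\xi\|\ge\varepsilon/2. \tag{6}
$$
The first holds by definition and the second by (5). For the third, $|\xi_i|/C\le t_i+\eta$ gives $\|t\|\ge\|\xi\|/C-\eta\sqrt n\ge\varepsilon/(4C)$. Then (5) gives $F\le-\varepsilon^2/(128C^2)<-c$.

### Step 3. Critical points are chords

Denote the jumps in position and momentum by $w_i=x_{i+1}-x_i'$ and $p_i=\xi_{i-1}'-\xi_i$. By (2), and since $x_0$ and $x_n$ are fixed,
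$$
dF=\sum_{i=0}^{n-1}\langle w_i,d\xi_i'\rangle+\sum_{i=1}^{n-1}\langle p_i,dx_i\rangle. \tag{7}
$$

We use the following observation twice. If $w=w_i$ or $w\in T_{x_{i+1}}M$, then
$$
\langle w,\partial_{\xi_i}\xi_i'(v)\rangle=0\ \text{ for all }v\in T_{x_i}M\quad\Longrightarrow\quad w=0. \tag{8}
$$
Indeed, take $v=P_{x_i}w$. Both $x_i'$ and $x_{i+1}$ are within $r_0$ of $x_i$, so $|w|\le2|v|$ by (1). By (4), the inner product is at least $|v|^2-\frac14|v||w|\ge\frac12|v|^2$. Thus $v=0$, and so $w=0$.

*Fibrewise critical points.* Suppose $\partial_\xi F=0$. By (7) and (8), all $w_i$ vanish. Hence $F=\sum a(z_i)\ge\frac12\|t\|^2$ by (3), and $D\le C\|t\|$ by (4). Therefore
$$
\partial_\xi F=0\ \text{ and }\ F\le c\quad\Longrightarrow\quad\|t\|\le\sqrt{2c}\le1\ \text{ and }\ D\le\delta/2. \tag{9}
$$

*Critical points.* Suppose $dF=0$ and $F\le c$. Since $w_{i-1}=0$, the vector $p_i$ lies in $T_{x_i}M$, so (7) gives $p_i=0$. Thus $z_i=\psi^i(z_0)$ and $\pi\psi^n(z_0)=y$.

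As $\psi$ preserves $H$, all $t_i$ equal $t_0$, and $t_0>0$ because $y\ne q$. The map
$$
z_0\mapsto\bigl(n\,t(z_0),\ z_0/H(z_0)\bigr)
$$
is a diffeomorphism from $T_qM\cap\{t>0\}$ onto $(0,\infty)\times\Sigma_q$, and it turns $\pi\psi^n$ into $e$. So distinct critical points give distinct chords from $\Sigma_q$ to $\Sigma_y$. By (9), their durations satisfy $nt_0=\sqrt n\,\|t\|\le2L/c$. Hence **$F$ has at most $N(y,2L/c)$ critical points in $\{F\le c\}$.**

*Nondegeneracy.* Let $\zeta=(\zeta_0,\dots,\zeta_{n-1})$ lie in the kernel of the Hessian at such a critical point. All jumps vanish there, so differentiating (7) gives
$$
\sum\langle dw_i(\zeta),d\xi_i'\rangle+\sum\langle dp_i(\zeta),dx_i\rangle=0 .
$$
We repeat the previous argument. Since $dw_i(\zeta)\in T_{x_{i+1}}M$, testing on fibre directions and using (8) gives $dw_i(\zeta)=0$ for all $i$. The vector $d\psi(\zeta_{i-1})-\zeta_i$ is then vertical. So its second component $dp_i(\zeta)$ lies in $T_{x_i}M$, and varying $x_i$ shows that it vanishes too.

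Thus $\zeta_i=d\psi^i(\zeta_0)$, and $dw_{n-1}(\zeta)=0$ says that $d(\pi\psi^n)(\zeta_0)=0$. Since $y$ is a regular value of $e$, we get $\zeta_0=0$, and hence $\zeta=0$.

### Step 4. Morse theory

From now on, regard $F$ as a function on $Y\times B$. Give this space the product of any complete metrics on $Y$ and $B$. Choose a regular value $c'\in(c/4,c)$. The value $-c$ is regular too, since critical values are nonnegative by Step 3.

We check the compactness hypothesis of (A). By (6), the set $F^{-1}[-c,c']$ lies in $\{\|\xi\|\le\varepsilon/2\}$, so its part with $D\le3\delta/4$ is compact. On the remaining part, $|dF|\ge|\partial_\xi F|$ is bounded away from zero, because by (9) the derivative $\partial_\xi F$ has no zero on the compact set
$$
\{3\delta/4\le D\le\delta,\ \ \|\xi\|\le\varepsilon/2,\ \ F\le c\}.
$$
So (A) and Step 3 give
$$
N(y,2L/c)\ \ge\ \sum_j\dim H_j\bigl(\{F\le c'\},\{F\le-c\}\bigr).
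$$

Let $B'=\{\xi\in B:\|\xi\|\ge\varepsilon/2\}$. The three bounds (6) give inclusions of pairs
$$
Z\times(B,B')\ \subset\ \bigl(\{F\le c'\},\{F\le-c\}\bigr)\ \subset\ Y\times(B,B\setminus0). \tag{10}
$$
By the Künneth formula, the composite induces in degree $k+nd$ the map $H_k(Z)\to H_k(Y)$. This map therefore factors through $H_{k+nd}$ of the middle pair, and
$$
N(y,2L/c)\ \ge\ \sum_k\dim\operatorname{im}\bigl(H_k(Z)\to H_k(Y)\bigr).
$$

Finally, sampling a path at the times $i/n$ maps $\Omega_y^L$ into $Z$, since the resulting chain has $D\le L/\sqrt n<c$. Joining consecutive points by shortest geodesics maps $Y$ into $\Omega_y$. The composite
$$
\Omega_y^L\to Z\subset Y\to\Omega_y
$$
moves each point of a path by at most $2L/n<r_0$, so it is homotopic to the inclusion. Thus $H_k(\Omega_y^L)\to H_k(\Omega_y)$ factors through $H_k(Z)\to H_k(Y)$. This proves Proposition 2. ∎

## 3. Short cycles of loops

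The next lemma and its main idea are Gromov's [G1]; see [PP] for the use of an auxiliary complex. The need to control speed as well as length is pointed out in [AF, Appendix]. The polygonal approximation is in the spirit of [Mi].

**Lemma 3.** *If $M$ is of finite type, there is $C_1$ such that every class in $H_k(\Omega_0M)$ is represented by a cycle of $C_1(k+1)$-Lipschitz loops.*

*Proof.* Let $K\simeq\widetilde M$ be a finite simplicial complex with $V$ vertices, realized in the standard simplex of $\mathbb R^V$. Fix a base vertex $o$, and let $h$ be the composite $K\to\widetilde M\to M$.

Since $K$ is simply connected, its $1$-skeleton $K^1$ contracts within $K$. After a homotopy we may thus assume $h(K^1)=\{q\}$. We may also assume that $h$ extends smoothly to a neighbourhood of $K$. To arrange this, approximate $h$ by a smooth map, then compose with a smooth self-map of $M$ that is homotopic to the identity and collapses a small ball around $q$ to $q$. The map $h$ still lifts to a homotopy equivalence, so it induces an isomorphism $H_k(\Omega K)\to H_k(\Omega_0M)$.

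Let $Q_n\subset K^{\times(n+1)}$ consist of the sequences $(u_0,\dots,u_n)$ with $u_0=u_n=o$ in which consecutive points lie in a common simplex. This is a subcomplex for the product cell structure. We regard its elements as polygonal loops in $K$.

*Every class in $H_k(\Omega K)$ comes from some $Q_n$.* Put $\kappa=1/(2V)$. Define $r:K\to K$ by subtracting $\kappa$ from each coordinate, replacing negative coordinates by $0$, and rescaling to sum $1$. This map is continuous and fixes $o$. If $|u-u'|<\kappa$, every coordinate that is positive for $r(u)$ is positive for $u'$. So $r(u)$ lies in the smallest simplex containing $u'$.

A cycle in $\Omega K$ is a compact family of loops. For large $n$, each of its loops $\omega$ moves by less than $\kappa$ on every interval $[i/n,(i+1)/n]$. The points $r(\omega(i/n))$ then form a polygon in $Q_n$, which at each time $s$ lies in the smallest simplex containing $\omega(s)$. The straight-line homotopy proves the claim.

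*Polygons become short under $h$.* By cellular homology, the class comes from the $k$-skeleton of $Q_n$. For a polygon in this skeleton, at most $k$ of the $u_i$ are not vertices of $K$. Hence all but at most $2k$ of its sides lie in $K^1$, where $h$ is constant.

Let $\ell_i$ be the maximal speed of the curve $s\mapsto h((1-s)u_i+su_{i+1})$, $0\le s\le1$. It depends continuously on the polygon and is bounded by a constant $C_0$ depending only on $h$. Thus $\sum\ell_i\le2kC_0$.

Reparametrize the image loop so that its $i$-th piece takes time
$$
\frac{\ell_i+1/n}{1+\sum_j\ell_j}.
$$
Linear interpolation of the durations is a homotopy, so the homology class is unchanged. The speed is now at most $1+\sum\ell_j\le1+2kC_0$. ∎

## 4. Proof of Theorem 1

**Slow manifolds are of finite type.** If $M$ is slow, all homology groups of $\Omega_0M\cong\Omega\widetilde M$ are finitely generated. Apply (B) first to $\Omega\widetilde M$ and then to $\widetilde M$. It shows that all $H_k(\widetilde M)$ are finitely generated, and they vanish for $k>d$. A simply connected CW complex with such homology is homotopy equivalent to a finite simplicial complex [Ha, 4C.1 and 2C.5]. So Lemma 3 applies.

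**Many chords.** Let $m\ge1$ and $y\in M$. Following words of length at most $m$ by a shortest geodesic to $y$, we obtain $\beta(m)$ pairwise non-homotopic paths from $q$ to $y$. Their lengths are $O(m)$, uniformly in $y$, and we parametrize them with constant speed. Concatenation with each is a homotopy equivalence from $\Omega_0M$ to the corresponding component of $\Omega_y$.

By Lemma 3, there is therefore a constant $C_2\ge1$, independent of $m$ and $y$, with the following property. For every $k\le m$, the image of $H_k(\Omega_y^{C_2m})$ in $H_k(\Omega_y)$ contains a direct sum of $\beta(m)$ copies of $H_k(\Omega_0M)$. Fix an integer $C_3\ge2C_2/c$. Proposition 2 gives
$$
N(y,C_3m)\ \ge\ \beta(m)\,b(m)\qquad\text{for all generic }y. \tag{11}
$$

**From chords to volume.** We integrate over $y$, as is done for geodesic flows in [Pat, §3.1]. Both $|\partial_se|$ and $\|d\pi\|$ are bounded. So the Jacobian of $e$ at $(s,u)$ is at most a constant times the Jacobian of $\varphi^s|_{\Sigma_q}$ at $u$. For integers $T$, the area formula gives
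$$
\int_MN(y,T)\,dy\ \le\ C_4\int_0^T\operatorname{Vol}(\varphi^s\Sigma_q)\,ds\ \le\ C_5\sum_{j=1}^T\operatorname{Vol}(\varphi^j\Sigma_q).
$$
The last step holds because the maps $\varphi^s$ with $|s|\le1$ have uniformly bounded derivatives on $\Sigma$. With (11), we obtain
$$
\beta(m)\,b(m)\ \le\ C_6\sum_{j=1}^{C_3m}\operatorname{Vol}(\varphi^j\Sigma_q)\qquad(m\ge1). \tag{12}
$$

**Exponents.** Put $\nu=\operatorname{slowvol}(\Sigma_q;\varphi)$, and assume $\nu<\infty$, as we may.

The left side of (12) is unbounded. Otherwise $\widetilde M$ would be closed, and $H_*(\Omega\widetilde M;\mathbb Q)$ would have a top nonzero degree $k$. The nonzero term $E^2_{d,k}$ in the rational Serre spectral sequence of the path fibration would then survive, although the path space is contractible. So $\sum_j\operatorname{Vol}(\varphi^j\Sigma_q)$ diverges, and $\nu\ge-1$.

For any $\mu>\nu$ we have $\operatorname{Vol}(\varphi^j\Sigma_q)=O(j^\mu)$. Since $\mu>-1$, inequality (12) gives $\beta(m)b(m)=O(m^{\mu+1})$. As $b\ge1$, the function $\beta$ grows at most polynomially, so $\log\beta(m)/\log m$ converges by (C). Therefore
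$$
\gamma(M)=\limsup_{m\to\infty}\frac{\log\bigl(\beta(m)b(m)\bigr)}{\log m}\ \le\ \mu+1 .
$$
Letting $\mu$ decrease to $\nu$ gives $\nu\ge\gamma(M)-1$. The inequality $\operatorname{slowvol}(\varphi)\ge\nu$ holds by definition. ∎
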